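\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\SSP}{\mathrm{SSP}}
\newcommand{\ITP}{\mathrm{ITP}}
\newcommand{\bb}{\mathbb}
\newcommand{\mc}{\mathcal}

\begin{document}

\title[Robust tree properties at all successors of singulars]{The strong system property and the super tree property at every successor of a singular cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Relative to a proper class of supercompact cardinals, it is consistent with GCH that the successor of every singular cardinal has the strong system property and the super tree property, and that both survive all small forcing. In particular, the tree property can hold at all successors of singular cardinals, answering a question of Golshani and Hayut, and $\aleph_{\omega+1}$ can have the strong system property, answering a question of Lambie-Hanson. The model is an iteration of L\'evy collapses. The new ingredient is a lemma that extracts a narrow subsystem in the ground model from an ultrafilter added by closed forcing, even when that forcing collapses the height of the system.
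\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be singular. A property of $\mu^+$ holds \emph{robustly} if it holds after every forcing of size less than $\mu$. Lambie-Hanson \cite{LH1} introduced the \emph{strong system property} $\SSP(\mu^+)$, a strengthening of the tree property which is always robust. His main theorem is that $\SSP(\aleph_{\omega^2+1})$ is consistent relative to infinitely many supercompact cardinals. He asked whether $\SSP(\aleph_{\omega+1})$ is consistent.

\subsection*{Previous results}
Magidor and Shelah \cite{MS} proved that the tree property can hold at $\aleph_{\omega+1}$. Sinapova \cite{Sin} and Neeman \cite{Nee} obtained it from infinitely many supercompact cardinals. Fontanella \cite{Fon} obtained the strong tree property at $\aleph_{\omega+1}$, and Hachtman and Sinapova \cite{HS} obtained the super tree property $\ITP$ there. Fontanella and Magidor \cite{FM} combined the tree property with stationary reflection at $\aleph_{\omega^2+1}$.

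The best results on robustness known to us, besides those of \cite{LH1}, are due to Hayut and Magidor \cite{HM}. They gave another model of the robust tree property at $\aleph_{\omega^2+1}$. At $\aleph_{\omega+1}$ they obtained indestructibility under small \emph{$\sigma$-closed} forcing, and showed that the tree property can be destroyed by $\Col(\omega,\omega_1)$. They left open indestructibility under $\aleph_{\omega+1}$-closed forcing.

Golshani and Hayut \cite{GH} obtained the tree property on any prescribed countable initial segment of the successors of singular cardinals. They asked whether it can hold at the successor of every singular cardinal. Cummings, Hayut, Magidor, Neeman, Sinapova and Unger \cite{CHMNSU} obtained it on an interval of regular cardinals reaching past $\aleph_{\omega^2}$. Adkisson \cite{Ad1,Ad2} extended the Golshani--Hayut theorem to $\ITP$, and obtained the strong tree property on bounded segments of successors of singular cardinals of several cofinalities.

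\subsection*{New results}
Below, $\SSP^+$ is the strengthening of $\SSP$ in which the levels of a system may be indexed by any $\mu^+$-directed order. Definitions are in Section~\ref{sec:def}.

\begin{main}\label{A}
If ZFC is consistent with a proper class of supercompact cardinals, then ZFC $+$ GCH is consistent with the following holding for \emph{every} singular cardinal $\mu$.
\begin{enumerate}
\item $\SSP^+(\mu^+)$ and $\ITP(\mu^+)$ hold.
\item Both hold after any forcing $\bb A*\dot{\bb P}$, where $\bb A$ is $\mu^+$-directed closed and $\dot{\bb P}$ is forced to have size less than $\mu$. Either factor may be trivial.
\item $\SSP(\mu^+)$ holds after any $\mu^+$-closed forcing.
\end{enumerate}
\end{main}

This answers the three questions above. It is optimal in two respects. Under GCH the tree property fails at every successor of a regular cardinal, by Specker's theorem. Also, $\SSP(\mu^+)$ concerns systems with fewer than $\mu$ relations, and there is always a counterexample with $\mu$ relations \cite[\S3]{LH1}.

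\begin{main}\label{B}
If there are infinitely many supercompact cardinals, then there is a forcing extension in which (1)--(3) hold for $\mu=\aleph_\omega$, the approachability property $\mathrm{AP}_{\aleph_\omega}$ holds, and for each $n<\omega$ every stationary subset of $\aleph_{\omega+1}$ reflects at a point of cofinality at least $\aleph_n$.
\end{main}

By \cite[\S2]{LH1}, the last clause is equivalent to robust stationary reflection. So the two robust principles of \cite{LH1} can hold together at $\aleph_{\omega+1}$.

In \cite[\S7]{LH1} there is some control over the number of relations needed for a counterexample to $\SSP(\aleph_{\omega^2+1})$. We obtain exact control at $\aleph_{\omega+1}$.

\begin{main}\label{C}
Suppose there are infinitely many supercompact cardinals, and let $n<\omega$. In some forcing extension, every strong $\aleph_{\omega+1}$-system with at most $\aleph_n$ relations has a cofinal branch, but some strong $\aleph_{\omega+1}$-system with $\aleph_{n+1}$ relations has none.
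\end{main}

\subsection*{Method and credits}
Following \cite{MS}, one proves the tree property at $\mu^+$ by first finding a narrow subsystem and then finding a branch through it. Lambie-Hanson showed that the second step can be made to work at all cardinals at once \cite{LH2}. The obstacle has been the first step. It normally uses the pigeonhole principle at $\mu^+$ in a model containing an elementary embedding, whereas the forcings that add embeddings after L\'evy collapses also collapse $\mu^+$. Lemma~\ref{narrow} removes this obstacle.

The other ingredients adapt known ideas. The tree of conditions in Lemma~\ref{narrow} is inspired by the branch lemma of \cite{MS}. The splitting argument in Lemma~\ref{branches} follows \cite{Sin} and \cite[\S4]{LH1}. The idea of finding an ineffable branch in a small family of cofinal branches comes from \cite{HS}. The forcing is the iterated collapse that Magidor \cite{Mag} used for stationary reflection, continued through the ordinals. In Theorem~\ref{B}, approachability and reflection are not new; their combination with (1)--(3) is. Theorem~\ref{C} starts from a model of \cite{HM}.

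\section{Systems and generic measures}\label{sec:def}

Forcing notions are separative. A forcing is \emph{$\tau$-closed} if decreasing sequences of length less than $\tau$ have lower bounds, and \emph{$\tau$-directed closed} is defined similarly. Let $\lambda$ be regular and uncountable. A partial order $\Lambda$ is \emph{$\lambda$-directed} if every subset of size less than $\lambda$ has a strict upper bound.

\begin{definition}
A \emph{strong $\Lambda$-system} consists of pairwise disjoint nonempty \emph{levels} $S_x$, for $x\in\Lambda$, and a nonempty set $\mc R$ of transitive relations on $S=\bigcup_xS_x$. Writing $\ell(s)=x$ for $s\in S_x$, we require:
\begin{itemize}
\item[(S1)] if $s<_Rt$, then $\ell(s)<\ell(t)$;
\item[(S2)] if $s<_Ru$, $t<_Ru$ and $\ell(s)<\ell(t)$, then $s<_Rt$;
\item[(S3)] if $x<\ell(t)$, then $s<_Rt$ for some $s\in S_x$ and $R\in\mc R$.
\end{itemize}
Nodes $s,t$ are \emph{$R$-compatible} if $s<_Ru$ and $t<_Ru$ for some $u$. A \emph{cofinal $R$-branch} is a set $b$ of pairwise $R$-compatible nodes with $\ell[b]$ cofinal in $\Lambda$. A \emph{cofinal branch} is a cofinal $R$-branch for some $R\in\mc R$.
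\end{definition}

By (S2), if $s,t$ are $R$-compatible and $\ell(s)<\ell(t)$, then $s<_Rt$. Systems indexed by directed orders were introduced in \cite{LH2}.

The \emph{strong $\lambda$-systems} of \cite{LH1} are the special case in which $\Lambda$ is an unbounded subset of $\lambda$, the levels have size less than $\lambda$, and for each $R$ a node has at most one $R$-predecessor on each level. In this case a cofinal $R$-branch is just a $<_R$-chain meeting unboundedly many levels.

\begin{definition}
$\SSP(\mu^+)$ says that every strong $\mu^+$-system with fewer than $\mu$ relations has a cofinal branch. $\SSP^+(\mu^+)$ says that, for every $\mu^+$-directed $\Lambda$, every strong $\Lambda$-system with levels of size at most $\mu$ and fewer than $\mu$ relations has a cofinal branch.
\end{definition}

\begin{definition}[\cite{Wei}]
A \emph{$P_\lambda\Theta$-list} is a sequence $\langle d_z:z\in P_\lambda\Theta\rangle$ with $d_z\subseteq z$. It is \emph{thin} if $L_x=\{d_z\cap x:z\supseteq x\}$ has size less than $\lambda$ for club many $x$. A set $B\subseteq\Theta$ is an \emph{ineffable branch} if $\{z:d_z=B\cap z\}$ is stationary. $\ITP(\lambda)$ says that, for every $\Theta\ge\lambda$, every thin $P_\lambda\Theta$-list has an ineffable branch.
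\end{definition}

For a strong system $S$ and $A\subseteq S$, put
\[
S_{>x}=\{s:\ell(s)>x\},\qquad [A]_R=\{t\in S:\exists s\in A\ (s<_Rt)\}.
\]
We call $[A]_R$ the \emph{$R$-cone} of $A$. If $\ell(s)<\ell(t)$ for all $s\in A$ and $t\in B$, then (S2) and transitivity give
\begin{equation}\label{cone}
[A]_R\cap[B]_R=\bigl[B\cap[A]_R\bigr]_R .
\end{equation}

\begin{definition}
Let $\nu$ be an infinite cardinal. A \emph{generic $\nu$-measure} on a set $X$ is a pair $(\bb Q,\dot U)$ such that $\bb Q$ is $\nu^+$-closed and forces that $\dot U$ is an ultrafilter of the Boolean algebra $P(X)^V$, closed under intersections of at most $\nu$ sets.

A generic measure on $\Lambda$ is \emph{fine} if it is forced to contain every set $\{y:y>x\}$. A generic measure on $S$ is \emph{fine} if it is forced to contain every $S_{>x}$. A generic measure on $X=P_\lambda\Theta$ is \emph{weakly normal} if the following are forced:
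\begin{itemize}
\item[(U1)] every ground-model club subset of $X$ is in $\dot U$;
\item[(U2)] for every ground-model $f:X\to\Theta$ with $f(z)\in z$ for all $z\neq\emptyset$, there is $y\in X$ with $f^{-1}[y]\in\dot U$.
\end{itemize}
\end{definition}

\begin{lemma}\label{push}
Suppose that $P_\lambda\Theta$ carries a weakly normal generic $\nu$-measure, $\Lambda$ is $\lambda$-directed, and $|\Lambda|\le\Theta$. Then $\Lambda$ and every strong $\Lambda$-system carry fine generic $\nu$-measures.
\end{lemma}

\begin{proof}
Fix a surjection $h:\Theta\to\Lambda$. Push the measure forward along a map sending $z$ to a strict upper bound of $h[z]$. The result is fine by (U1). For a system, push forward again along a map choosing one node from each level.
\end{proof}

Our combinatorial hypothesis is the following.
\begin{itemize}
\item[$(*)_\mu$] $\mu$ is a singular strong limit cardinal, and for all infinite $\nu<\mu$ and all $\Theta\ge\mu^+$ there is a weakly normal generic $\nu$-measure on $P_{\mu^+}\Theta$.
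\end{itemize}

\section{The narrowing lemma}

In this section and the next, $\mu$ is a singular strong limit cardinal, $\Lambda$ is $\mu^+$-directed, and $S$ is a strong $\Lambda$-system with set of relations $\mc R$ and levels of size at most $\mu$.

\begin{lemma}\label{narrow}
Suppose that $|\mc R|+\cf\mu\le\nu<\mu$ and that $(\bb Q,\dot U)$ is a fine generic $\nu$-measure on $S$. Then in the ground model there are $q\in\bb Q$, $R\in\mc R$, an infinite cardinal $\chi<\mu$, and a sequence $\langle N_x:x\in\Lambda\rangle$ such that, for every $x$:
\begin{itemize}
\item[(a)] $N_x\subseteq S_{>x}$ and $|N_x|\le\chi$;
\item[(b)] $q\Vdash[N_x]_R\in\dot U$;
\item[(c)] nodes of $N_x$ on different levels are $R$-incompatible.
\end{itemize}
\end{lemma}

\begin{proof}
Fix an increasing sequence $\langle\chi_i:i<\cf\mu\rangle$ of infinite cardinals cofinal in $\mu$. Write $S_x=\bigcup_{i<\cf\mu}S_{x,i}$ with $|S_{x,i}|\le\chi_i$. Let $E=\cf\mu\times\mc R$. For $e=(i,R)\in E$, let $\dot K_e$ name the set
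\[
\{x\in\Lambda:[S_{x,i}]_R\in\dot U\}.
\]
By (S1) and (S3), $S_{>x}=\bigcup_{(i,R)\in E}[S_{x,i}]_R$. Since $|E|\le\nu$, fineness and completeness give
\begin{equation}\label{cover}
\Vdash\ \Lambda=\bigcup_{e\in E}\dot K_e .
\end{equation}

For $q\in\bb Q$ and $e=(i,R)$, call a set $A$ \emph{$(q,e)$-positive} if $A$ is contained in a single level, $|A|\le\chi_i$, and some extension of $q$ forces $[A]_R\in\dot U$.

\begin{claim}
There are $q\in\bb Q$ and $e=(i,R)\in E$ such that $q$ forces $\dot K_e$ to be cofinal in $\Lambda$, and every family of $(q,e)$-positive sets with pairwise disjoint $R$-cones has size at most $\chi_i$.
\end{claim}

\begin{proof}[Proof of the claim]
Suppose not. We first show that, for all $q$ and $e=(i,R)$, there are $x(q,e)\in\Lambda$ and a set $F(q,e)$ of at most $\chi_i^+$ extensions of $q$ such that
\begin{equation}\label{avoid}
\text{for every $z>x(q,e)$, some member of $F(q,e)$ forces $z\notin\dot K_e$.}
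\end{equation}

If $q$ does not force $\dot K_e$ to be cofinal, choose $q'\le q$ and $x(q,e)$ such that $q'$ forces that no element of $\dot K_e$ is above $x(q,e)$. Put $F(q,e)=\{q'\}$.

Otherwise there are $(q,e)$-positive sets $A_\eta$, for $\eta<\chi_i^+$, with pairwise disjoint $R$-cones. Choose $r_\eta\le q$ forcing $[A_\eta]_R\in\dot U$. Let $F(q,e)=\{r_\eta:\eta<\chi_i^+\}$, and let $x(q,e)$ be above the levels of all the $A_\eta$. Suppose $z>x(q,e)$. Since $|S_{z,i}|\le\chi_i$, some cone $[A_\eta]_R$ misses $S_{z,i}$. By \eqref{cone}, it also misses $[S_{z,i}]_R$. Hence $r_\eta\Vdash z\notin\dot K_e$. This proves \eqref{avoid}.

Enumerate $E$ as $\langle e_\xi=(i_\xi,R_\xi):\xi<\gamma\rangle$ so that $i_\xi$ is nondecreasing in $\xi$. A lexicographic well-ordering does this, and $\gamma<\nu^+$. Fix a function $L$ assigning a lower bound to each decreasing sequence in $\bb Q$ of length at most $\gamma$, including the empty sequence. For $\xi\le\gamma$, call $\vec q=\langle q_\zeta:\zeta<\xi\rangle$ \emph{admissible} if it is decreasing and
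\[
q_\zeta\in F\bigl(L(\vec q\restriction\zeta),e_\zeta\bigr)\quad\text{for all }\zeta<\xi .
\]

Let $\xi<\gamma$. In building an admissible sequence of length $\xi$, there are at most $\chi_{i_\xi}^+$ choices at each step. So there are at most $(\chi_{i_\xi}^+)^\nu<\mu$ such sequences, as $\mu$ is a strong limit. Altogether there are at most $\mu$ admissible sequences of length less than $\gamma$. Since $\Lambda$ is $\mu^+$-directed, there is a single $z\in\Lambda$ such that
\[
z>x\bigl(L(\vec q),e_\xi\bigr)\quad\text{for all $\xi<\gamma$ and all admissible $\vec q$ of length $\xi$.}
\]

Now use \eqref{avoid} to build, by recursion, an admissible sequence $\langle q_\xi:\xi<\gamma\rangle$ with $q_\xi\Vdash z\notin\dot K_{e_\xi}$ for every $\xi$. A lower bound of this sequence forces $z\notin\bigcup_e\dot K_e$. This contradicts \eqref{cover}.
\end{proof}

Fix $q$ and $e=(i,R)$ as in the claim, and put $\chi=\chi_i$. For $x\in\Lambda$, let $\mc A_x$ be a maximal family of $(q,e)$-positive subsets of $S_{>x}$ with pairwise disjoint $R$-cones. Put $N_x=\bigcup\mc A_x$. Then (a) and (c) hold.

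Suppose (b) fails for $x$, and take $q'\le q$ forcing $[N_x]_R\notin\dot U$. Since $\dot K_e$ is forced to be cofinal, we may extend $q'$ so that $q'\Vdash z\in\dot K_e$ for some $z$ strictly above $x$ and above the levels of all nodes of $N_x$. Let $B=S_{z,i}\setminus[N_x]_R$. By transitivity,
\[
[S_{z,i}]_R\subseteq[B]_R\cup[N_x]_R .
\]
So $q'\Vdash[B]_R\in\dot U$, and $B$ is a $(q,e)$-positive subset of $S_{>x}$. By \eqref{cone}, its nonempty cone is disjoint from $[N_x]_R$. This contradicts the maximality of $\mc A_x$.
\end{proof}

\section{A small family of branches}

For $\ITP$ we need more than one branch. We need fewer than $\mu$ branches that together account for almost all nodes.

\begin{lemma}\label{branches}
Let $R\in\mc R$, and let $\chi<\mu$ be infinite. For each $x\in\Lambda$, let $N_x\subseteq S_{>x}$ be nonempty and of size at most $\chi$. Suppose that $\Lambda$ carries a fine generic $2^\chi$-measure. Then there is a set $\mc B$ of at most $\chi$ cofinal $R$-branches such that, for every $x$, there are $y,z>x$ with
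\[
[N_y]_R\cap[N_z]_R\subseteq\Bigl[N_y\cap\bigcup\mc B\Bigr]_R .
\]
\end{lemma}

\begin{proof}
In this proof, compatibility of nodes means $R$-compatibility. Let $(\bb Q',\dot D)$ be the given measure. Enumerate $N_z$ as $\{n_{z,\xi}:\xi<\chi\}$, allowing repetitions. For $\xi<\chi$, let $\dot b_\xi$ name the set
\[
\bigl\{s\in S:\{z\in\Lambda:s<_Rn_{z,\xi}\}\in\dot D\bigr\}.
\]
It is forced that $\dot b_\xi$ is $<_R$-downward closed and that its elements are pairwise compatible. By closure, choose $r\in\bb Q'$ such that every $\xi<\chi$ is of one of the following types.
\begin{itemize}
\item[(I)] For some $y_\xi\in\Lambda$, $r\Vdash\dot b_\xi\cap S_{>y_\xi}=\emptyset$.
\item[(II)] For some cofinal $R$-branch $c_\xi\in V$, $r\Vdash\dot b_\xi=c_\xi$.
\item[(III)] $r$ forces that $\dot b_\xi$ is a cofinal $R$-branch which is not in $V$.
\end{itemize}
Let $\mc B=\{c_\xi:\xi\text{ is of type (II)}\}$.

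\emph{Step 1: splitting.} Let $\xi$ be of type (III) and let $p_0,p_1\le r$. For $k<2$, let $E_k$ be the set of nodes that some extension of $p_k$ forces into $\dot b_\xi$. We show that some node of $E_0$ is incompatible with some node of $E_1$.

Suppose not, and let $s\in E_0$. In an extension by a generic containing $p_1$, pick $t\in b_\xi$ with $\ell(t)>\ell(s)$. Then $t\in E_1$, so $s$ and $t$ are compatible. Thus $s<_Rt$, and so $s\in b_\xi$. This shows that $p_1\Vdash E_0\subseteq\dot b_\xi\subseteq E_1$. By symmetry $E_1\subseteq E_0$. Hence $p_1\Vdash\dot b_\xi=E_0\in V$, a contradiction.

Call conditions $p_0,p_1$ \emph{separated} if, for every $\xi$ of type (III), there are incompatible nodes $s_0,s_1$ with $p_k\Vdash s_k\in\dot b_\xi$ for $k<2$. Extensions of separated conditions are separated. Treating the indices $\xi$ one at a time and using closure, we see that every condition below $r$ has two separated extensions.

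Put $u_0=r$. For $\eta<\chi^+$, let $r_\eta$ and $u_{\eta+1}$ be separated extensions of $u_\eta$. At limit $\eta$, let $u_\eta$ be a lower bound of $\langle u_\zeta:\zeta<\eta\rangle$. The conditions $r_\eta$ are pairwise separated. Fix witnessing nodes for every pair $\eta<\eta'$ and every $\xi$ of type (III). There are at most $\chi^+<\mu$ witnesses.

\emph{Step 2: avoiding the new branches.} Given $x$, choose $y$ strictly above $x$, all the $y_\xi$, and the levels of all witnesses. Let $s\in N_y$ and let $\xi$ be of type (III). There is at most one $\eta$ such that some extension of $r_\eta$ forces $s\in\dot b_\xi$. Indeed, if $\eta<\eta'$ were two such indices, then both witnesses for $\eta,\eta',\xi$ would be $<_R$-below $s$, although they are incompatible.

There are at most $\chi$ pairs $(s,\xi)$. So some $r_\eta$ forces $N_y\cap\dot b_\xi=\emptyset$ for all $\xi$ of type (III). By the choice of $y$, it forces the same for all $\xi$ of type (I).

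\emph{Step 3: the inclusion.} Force with $\bb Q'$ below this $r_\eta$. The ground-model function
\[
z\longmapsto P_z=\{(s,\xi)\in N_y\times\chi:s<_Rn_{z,\xi}\}
\]
takes at most $2^\chi$ values, so it is constant on a set $Z\in D$. Pick $z\in Z$ above the levels of all nodes of $N_y$. Then $(s,\xi)\in P_z$ implies $s\in b_\xi$.

Let $u\in[N_y]_R\cap[N_z]_R$. Choose $s\in N_y$ and $\xi<\chi$ with $s<_Ru$ and $n_{z,\xi}<_Ru$. By (S2), $s<_Rn_{z,\xi}$, so $s\in b_\xi$. By Step 2, $\xi$ is of type (II). Hence $u\in[N_y\cap\bigcup\mc B]_R$. The inclusion just proved involves only ground-model sets, so it holds in $V$.
\end{proof}

\begin{proposition}\label{covering}
Assume $(*)_\mu$. Suppose that $|\mc R|+\cf\mu\le\nu<\mu$ and that $(\bb Q,\dot U)$ is a fine generic $\nu$-measure on $S$. Then there are $q\in\bb Q$, $R\in\mc R$ and a nonempty set $\mc B$ of fewer than $\mu$ cofinal $R$-branches such that
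\[
q\Vdash\Bigl[S_{>x}\cap\bigcup\mc B\Bigr]_R\in\dot U\quad\text{for every }x\in\Lambda.
\]
\end{proposition}

\begin{proof}
Take $q$, $R$, $\chi$ and the sets $N_x$ from Lemma~\ref{narrow}. The sets $N_x$ are nonempty by (b). Since $2^\chi<\mu$, $(*)_\mu$ and Lemma~\ref{push} give a fine generic $2^\chi$-measure on $\Lambda$. Take $\mc B$ from Lemma~\ref{branches}. Each displayed set contains a set $[N_y]_R\cap[N_z]_R$, which $q$ forces into $\dot U$. In particular $\mc B\ne\emptyset$.
\end{proof}

\section{Robust tree properties}

\begin{theorem}\label{comb}
Assume $(*)_\mu$. Then every forcing $\bb P$ of size less than $\mu$, including the trivial one, forces $\SSP^+(\mu^+)$ and $\ITP(\mu^+)$.
\end{theorem}

Put $\lambda=\mu^+$. Note that $\bb P$ preserves $\mu$ and $\lambda$.

\begin{proof}[Proof for $\SSP^+$]
In $V$, $\SSP^+(\lambda)$ follows from Lemma~\ref{push} and Proposition~\ref{covering}. For $V^{\bb P}$ we argue as in \cite[\S3]{LH1}. Suppose the conclusion fails. Working below a condition, assume that $\bb P$ forces $\dot S$ to be a counterexample, indexed by $\dot\Lambda$ and with relations $\dot R_\eta$ for $\eta<\rho$, where $\rho<\mu$.

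Let $\Lambda$ be a set of representatives, modulo forced equality, of all names forced to belong to $\dot\Lambda$. Order it by $x<y$ iff $\Vdash x<_{\dot\Lambda}y$. By the maximal principle, $\Lambda$ is $\lambda$-directed. For $x\in\Lambda$, choose names $\dot\sigma_{x,\xi}$, for $\xi<\mu$, forced to enumerate level $x$ of $\dot S$, possibly with repetitions. For $p\in\bb P$ and $\eta<\rho$, put
\[
(x,\xi)<_{p,\eta}(y,\zeta)\iff x<y\ \text{ and }\ p\Vdash\dot\sigma_{x,\xi}<_{\dot R_\eta}\dot\sigma_{y,\zeta}.
\]
This makes $\Lambda\times\mu$ a strong $\Lambda$-system with fewer than $\mu$ relations. It has a cofinal branch $b$ for some relation $<_{p,\eta}$. Then $p$ forces that $\{\dot\sigma_s:s\in b\}$ is a cofinal $\dot R_\eta$-branch, a contradiction.
\end{proof}

\begin{proof}[Proof for $\ITP$]
Fix $\Theta\ge\lambda$ and let $X=(P_\lambda\Theta)^V$. We use two standard consequences of the $\lambda$-chain condition. First, every name for an element of $P_\lambda\Theta$ is forced to be contained in some fixed element of $X$. Second, if $p$ forces that $\dot C$ is club in $P_\lambda\Theta$, then $\{z\in X:p\Vdash z\in\dot C\}$ is club in $V$. This set is clearly closed. To see that it is unbounded, alternate $\omega$ times between names for elements of $\dot C$ and ground-model sets covering them.

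Suppose the conclusion fails. Working below a condition, assume that $\bb P$ forces $\dot d$ to be a thin $P_\lambda\Theta$-list with no ineffable branch. Choose a club $\Lambda\subseteq X$ such that $\Vdash|\dot L_x|\le\mu$ for all $x\in\Lambda$. Under inclusion, $\Lambda$ is $\lambda$-directed. For $x\in\Lambda$, choose names $\dot\sigma_{x,\xi}$, for $\xi<\mu$, forced to enumerate $\dot L_x$, with $\dot\sigma_{x,0}=\dot d_x$. For $p\in\bb P$, put
\[
(x,\xi)<_p(y,\zeta)\iff x\subsetneq y\ \text{ and }\ p\Vdash\dot\sigma_{y,\zeta}\cap x=\dot\sigma_{x,\xi}.
\]
This makes $S=\Lambda\times\mu$ a strong $\Lambda$-system.

Let $\nu=|\bb P|+\cf\mu$, and let $(\bb Q,\dot U)$ be a weakly normal generic $\nu$-measure on $X$. It concentrates on $\Lambda$, and its image under $z\mapsto(z,0)$ is a fine generic $\nu$-measure on $S$. Proposition~\ref{covering} gives $q\in\bb Q$, $p\in\bb P$ and a set $\mc B$ of fewer than $\mu$ cofinal $<_p$-branches such that, for every $y\in\Lambda$,
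\[
q\Vdash Z_y\in\dot U,\qquad\text{where }Z_y=\Bigl\{z\in\Lambda:(z,0)\in\Bigl[S_{>y}\cap\bigcup\mc B\Bigr]_{<_p}\Bigr\}.
\]

For $b\in\mc B$, let $\dot B_b$ be a $\bb P$-name for $\bigcup_{s\in b}\dot\sigma_s$. Any two nodes of $b$ have a common $<_p$-upper bound, so $p\Vdash\dot B_b\cap\ell(s)=\dot\sigma_s$ for each $s\in b$. Consequently,
\begin{equation}\label{agree}
\text{if $z\in Z_y$, then $y\subseteq z$ and, for some $b\in\mc B$, }\ p\Vdash\dot d_z\cap y=\dot B_b\cap y .
\end{equation}

None of the $\dot B_b$ is ineffable, and $|\mc B|<\lambda$. So there is a club $C\subseteq\Lambda$ in $V$ such that $p\Vdash\dot d_z\ne\dot B_b\cap z$ for all $z\in C$ and $b\in\mc B$. There is also a nonempty $y_0\in\Lambda$ such that $p$ forces any two distinct sets among the $\dot B_b$ to differ on $y_0$.

Let $z\in C$ with $z\supseteq y_0$. Then $p$ forces that at most one set among the $\dot B_b$ agrees with $\dot d_z$ on $y_0$, and that such a set disagrees with $\dot d_z$ at some point of $z$. So in $V$ we can choose $p_z\le p$ and $f(z)\in z$ such that
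\begin{equation}\label{disagree}
p_z\Vdash\text{``$\dot d_z$ and $\dot B_b$ differ on $y_0\cup\{f(z)\}$''}\quad\text{for every }b\in\mc B.
\end{equation}
Extend $f$ to all of $X$, with $f(z)\in z$ whenever $z\neq\emptyset$.

Force over $V$ with $\bb Q$ below $q$. By (U2), there is $y\in\Lambda$ with $y\supseteq y_0$ and $f^{-1}[y]\in U$. The set $C\cap Z_y\cap f^{-1}[y]$ belongs to $U$, so it has an element $z$. Then $y_0\cup\{f(z)\}\subseteq y\subseteq z$. For these ground-model sets $y$ and $z$, statements \eqref{agree} and \eqref{disagree} contradict each other.
\end{proof}

\section{The models}

We use the absorption theorem for collapses; see \cite[\S14]{Cum}.

\begin{fact}\label{absorb}
If $\tau$ is regular, $\bb A$ is $\tau$-closed, and $\theta=\theta^{<\tau}\ge|\bb A|+\tau$, then $\bb A\times\Col(\tau,\theta)$ is forcing equivalent to $\Col(\tau,\theta)$.
\end{fact}

The next lemma is a standard lifting argument.

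\begin{lemma}\label{lift}
Let $\kappa$ be supercompact and let $\tau<\kappa$ be regular and uncountable. Let $G*H$ be generic for $\Col(\tau,{<}\kappa)*\dot{\bb A}$, where $\dot{\bb A}$ is forced to be $\kappa$-directed closed. The following hold in $W=V[G*H]$.
\begin{itemize}
\item[(a)] For every $\theta$, some $\tau$-closed forcing adds an elementary embedding $j:W\to M'$, with $M'$ transitive, $\operatorname{crit}(j)=\kappa$, $j(\kappa)>\theta$ and $j[\theta]\in M'$.
\item[(b)] For all infinite $\nu<\tau$, regular $\lambda\ge\kappa$ and $\Theta\ge\lambda$, there is a weakly normal generic $\nu$-measure on $P_\lambda\Theta$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Increase $\theta$ so that, in $V$, $\theta=\theta^{<\kappa}\ge\kappa$ and $\dot{\bb A}\in H(\theta^+)$. Let $j:V\to M$ witness that $\kappa$ is $\theta$-supercompact. Then
\[
j(\Col(\tau,{<}\kappa))\cong\Col(\tau,{<}\kappa)\times\bb C,\qquad\text{where }\bb C=\Col(\tau,[\kappa,j(\kappa))).
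\]
The forcing $\bb C$ has $\Col(\tau,\theta)$ as a factor. So in $M[G]$ it is equivalent to $\bb A\times\bb C$, by Fact~\ref{absorb}. Let $K$ be $\bb C$-generic over $W$. Then $M[G][H][K]=M[G']$ for some $G'\supseteq G$ that is $j(\Col(\tau,{<}\kappa))$-generic over $M$. Lift $j$ to $j:V[G]\to M[G']$.

In $M[G']$, the set $j[H]$ is a directed subset of $j(\bb A)$ of size less than $j(\kappa)$. Let $m$ be a lower bound for it. Every sequence of ordinals of length less than $\tau$ in $W[K]$ lies in $V$, and hence in $M$. So $M[G']$ is closed under ${<}\tau$-sequences in $W[K]$, and $j(\bb A)$ is $\tau$-closed in $W[K]$. Forcing with $j(\bb A)$ below $m$ lifts $j$ to $W$. The two-step forcing we have used over $W$ is $\tau$-closed.

(b) Let $X=(P_\lambda\Theta)^W$, and apply (a) with $\theta\ge|X|$. Put $z^*=\bigcup j[X]$. Let $C\in W$ be club in $X$. Then $j[C]\in M'$, since it is the image of $j[\theta]$ under $j(h)$ for a surjection $h:\theta\to C$. In $M'$ it is a directed subset of $j(C)$ of size less than $j(\lambda)$, and its union is $z^*$. Clubs are closed under such directed unions, so $z^*\in j(C)$.

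Thus $U=\{Y\in P(X)^W:z^*\in j(Y)\}$ is an ultrafilter satisfying (U1). Every $\nu$-sequence of members of $U$ lies in $W$, and $\nu<\kappa$, so its intersection is in $U$. If $f$ is as in (U2), then $j(f)(z^*)\in z^*$. So $j(f)(z^*)\in j(y)$ for some $y\in X$, that is, $f^{-1}[y]\in U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
We may assume that no inaccessible cardinal is a limit of supercompact cardinals. Otherwise, pass to $V_\iota$ for the least inaccessible $\iota$ such that $V_\iota$ has a proper class of supercompact cardinals.

Let $\kappa_0=\omega$, and let $\kappa_{\alpha+1}$ be the least supercompact cardinal above $\kappa_\alpha$. For limit $\alpha$, let $\mu_\alpha=\sup_{\beta<\alpha}\kappa_\beta$ and $\kappa_\alpha=\mu_\alpha^+$. Each $\mu_\alpha$ is singular. Define an iteration with full support by
\[
\bb L_{\alpha+1}=\bb L_\alpha*\dot{\Col}(\kappa_\alpha,{<}\kappa_{\alpha+1}),
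\]
and write $G_\alpha$ for the generic up to stage $\alpha$. The usual induction shows:
\begin{itemize}
\item $|\bb L_\alpha|<\kappa_{\alpha+1}$, so $\kappa_{\alpha+1}$ is supercompact in $V[G_\alpha]$;
\item $\kappa_\alpha$ is regular in $V[G_\alpha]$;
\item for $\gamma>\alpha$, the tail $\bb L_\gamma/G_\alpha$ is equivalent to a $\kappa_\alpha$-directed closed forcing.
\end{itemize}
We recall why the second item holds at a limit $\alpha$. If it failed, then, as $\mu_\alpha$ is singular, $\kappa_\alpha$ would have cofinality less than some $\kappa_\beta$ with $\beta<\alpha$. By closure of the tail, a witness would lie in $V[G_\beta]$. This is impossible since $|\bb L_\beta|<\mu_\alpha$.

Let $W=\bigcup_\alpha V[G_\alpha]$ be an extension by the whole iteration. The tails are increasingly closed, so $W$ satisfies ZFC. The infinite regular cardinals of $W$ are the $\kappa_\alpha$, and its singular cardinals are the $\mu_\alpha$. If $\rho$ is an infinite cardinal of $W$, then $\rho^+=\kappa_\alpha$ for some $\alpha$. All subsets of $\rho$ lie in $V[G_\alpha]$, where there are fewer than $\kappa_{\alpha+1}$ of them. The next collapse therefore ensures $2^\rho=\rho^+$. So $W$ satisfies GCH.

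\emph{Clauses (1) and (2).} Fix $\mu=\mu_\delta$ and put $\lambda=\mu^+$. Let $H$ be generic over $W$ for a $\lambda$-directed closed forcing $\bb A\in W$, possibly trivial. By Theorem~\ref{comb}, it suffices to prove $(*)_\mu$ in $W[H]$. Clearly $\mu$ is a singular strong limit there.

Fix an infinite $\nu<\mu$ and $\Theta\ge\lambda$, and let $X=(P_\lambda\Theta)^{W[H]}$. Choose $\alpha<\delta$ with $\nu<\kappa_\alpha$. Choose $\gamma>\delta$ so large that $\bb A$ and $X$ belong to $V[G_\gamma]$ and have size less than $\kappa_\gamma$ there. Put $W'=V[G_\gamma][H]$. This is an extension of $V[G_\alpha]$ by $\Col(\kappa_\alpha,{<}\kappa_{\alpha+1})$ followed by a $\kappa_{\alpha+1}$-directed closed forcing. By Lemma~\ref{lift}(b), $W'$ has a weakly normal generic $\nu$-measure $(\bb Q,\dot U)$ on $X$.

By Easton's lemma, $W[H]$ has no new sequences of length less than $\kappa_\gamma$ of elements of $W'$. So $\bb Q$ is still $\nu^+$-closed in $W[H]$. The two models also have the same subsets of $X$, the same $\nu$-sequences of such subsets, the same clubs in $X$, and the same functions from $X$ to $\Theta$. A filter generic over $W[H]$ is generic over $W'$. Hence $(\bb Q,\dot U)$ is a weakly normal generic $\nu$-measure in $W[H]$.

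\emph{Clause (3).} Let $H$ be generic over $W$ for a $\lambda$-closed forcing $\bb A$. Let $S\in W[H]$ be a strong $\lambda$-system with fewer than $\mu$ relations. Use Fact~\ref{absorb} in $W$ to choose $\bb C=\Col(\lambda,\theta)$ with $\bb A\times\bb C$ equivalent to $\bb C$. Since $\bb C$ is $\lambda$-directed closed, (2) implies that $\bb C$ forces $\SSP(\lambda)$ over $W[H]$. So, for some relation $R$ of $S$ and some name $\dot b$, a condition of $\bb C$ forces that $\dot b$ is a cofinal $R$-branch.

The forcing $\bb C$ is $\lambda$-closed in $W[H]$. Working there, build below this condition a decreasing sequence $\langle c_\xi:\xi<\lambda\rangle$, together with nodes $s_\xi$ on strictly increasing levels, such that $c_\xi\Vdash s_\xi\in\dot b$. Then $\{s_\xi:\xi<\lambda\}$ is a cofinal $R$-branch in $W[H]$.
\end{proof}

For Theorem~\ref{B}, recall that $\mathrm{AP}_\mu$ asserts the existence of a sequence $\langle a_\beta:\beta<\mu^+\rangle$ with the following property. For club many $\delta<\mu^+$, some cofinal subset of $\delta$ of order type $\cf\delta$ has all its proper initial segments in $\{a_\beta:\beta<\delta\}$. We use a theorem of Shelah (see \cite[\S3]{Eis}): if $\mathrm{AP}_\mu$ holds and $\rho<\mu$ is regular, then every stationary subset of $\mu^+$ consisting of points of cofinality $\rho$ remains stationary after $\rho^+$-closed forcing.

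\begin{proof}[Proof of Theorem~\ref{B}]
Use only the first $\omega$ stages of the iteration, and let $W=V[G_\omega]$. In $W$ we have $\kappa_n=\aleph_n$, the cardinal $\mu=\sup_n\kappa_n=\aleph_\omega$ is a strong limit, and $\lambda=(\mu^+)^V=\aleph_{\omega+1}$. Lemma~\ref{lift}(b), applied over the models $V[G_n]$, gives $(*)_\mu$ in $W$ and in all its $\lambda$-directed closed extensions. Clauses (1)--(3) follow as above. The remaining arguments are standard, and we include them for completeness.

\emph{Approachability.} In $V$, fix $c:[\lambda]^2\to\omega$ such that each set
\[
D(m,\beta)=\{\alpha<\beta:c(\alpha,\beta)=m\}
\]
has size less than $\mu$. In $W$, let $\langle a_\beta:\beta<\lambda\rangle$ enumerate all finite subsets of $\lambda$ and all subsets of the sets $D(m,\beta)$. Since $\mu$ is a strong limit, there is a club of limit ordinals $\delta$ such that all finite subsets of $\delta$, and all subsets of $D(m,\beta)$ for $m<\omega$ and $\beta<\delta$, are enumerated before $\delta$. Fix such a $\delta$. If $\cf^W\delta=\omega$, any cofinal subset of order type $\omega$ is a witness.

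Suppose $\cf^W\delta=\kappa_n$ with $n\ge1$. Then $\cf^V\delta\ge\kappa_n$. So in $V$ there is a $\kappa_n$-complete ultrafilter $U$ on $\delta$ containing all nonempty final segments. By countable completeness, there are $m<\omega$ and $Y\in U$ such that
\[
Y_\alpha=\{\beta\in(\alpha,\delta):c(\alpha,\beta)=m\}\in U\quad\text{for all }\alpha\in Y.
\]
Every subset of $Y$ of size less than $\kappa_n$ in $W$ lies in $V[G_n]$. As $\bb L_n$ is $\kappa_n$-c.c., it is covered by a subset of $Y$ in $V$ of size less than $\kappa_n$. So in $W$ we can recursively choose an increasing sequence $\langle\alpha_\xi:\xi<\kappa_n\rangle$, cofinal in $\delta$, with $\alpha_\xi\in Y\cap\bigcap_{\zeta<\xi}Y_{\alpha_\zeta}$. Each initial segment $\{\alpha_\zeta:\zeta<\xi\}$ is a subset of $D(m,\alpha_\xi)$, and hence is enumerated before $\delta$.

\emph{Reflection.} Let $T\subseteq\lambda$ be stationary in $W$. We may assume that its elements have a fixed cofinality $\kappa_k$. Given $n>k$, apply Lemma~\ref{lift}(a) over $V[G_n]$, with $\tau=\kappa_n$, $\kappa=\kappa_{n+1}$ and $\theta=\lambda$. In the resulting extension of $W$, the ordinal $\lambda$ has cofinality at least $\kappa_n$, and $T$ is stationary by Shelah's theorem. Since $j$ is continuous at every point of $T$, the set $j[T]$ is stationary in $\delta=\sup j[\lambda]<j(\lambda)$. So $M'$ satisfies that $j(T)$ reflects at a point of cofinality at least $\kappa_n=j(\kappa_n)$. By elementarity, the same holds of $T$ in $W$.
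\end{proof}

\section{The exact number of relations}

We need the \emph{narrow system property} at $\mu^+$ only for a single relation. In that case it says the following. Let $\chi<\mu$, and let $T_\gamma$, for $\gamma<\mu^+$, be disjoint sets of size at most $\chi$. Let $\prec$ be a transitive relation on their union that strictly increases the index $\gamma$. Suppose that any two predecessors of a node are equal or comparable, and that for all $\beta<\gamma$ some node of $T_\beta$ is below some node of $T_\gamma$. Then there is a $\prec$-chain of size $\mu^+$.

\begin{fact}[Hayut--Magidor {\cite[\S\S2--3]{HM}}]\label{HMfact}
If there are infinitely many supercompact cardinals, then there is a forcing extension $W_1$ with a supercompact cardinal $\kappa$ such that $\mu=\kappa^{+\omega}$ is a strong limit and:
\begin{itemize}
\item[(i)] the narrow system property holds at $\mu^+$, and still holds after any forcing of size less than $\mu$;
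\item[(ii)] there is a sequence $\langle\mc C_\alpha:\alpha<\mu^+\text{ limit}\rangle$, where $\mc C_\alpha$ is a set of fewer than $\mu$ clubs in $\alpha$, each of order type at most $\mu$, such that $\mc C_\alpha\ne\emptyset$ whenever $\cf\alpha\ge\kappa$, and $C\cap\beta\in\mc C_\beta$ whenever $C\in\mc C_\alpha$ and $\beta<\alpha$ is a limit point of $C$.
\end{itemize}
\end{fact}

This is the model $V^{\bb S\times\bb M}$ of \cite[\S3]{HM}.

\begin{proof}[Proof of Theorem~\ref{C}]
Let $W_2$ be an extension of $W_1$ by $\Col(\aleph_{n+1},{<}\kappa)$. In $W_2$ we have $\kappa=\aleph_{n+2}$, the cardinal $\mu=\aleph_\omega$ is a strong limit, and the narrow system property holds at $\lambda=\mu^+$.

In $W_2$, let $S$ be a strong $\lambda$-system with at most $\aleph_n$ relations. By Lemma~\ref{lift}(b), with $\bb A$ trivial, and Lemma~\ref{push}, $S$ carries a fine generic $\aleph_n$-measure. Take $q$, $R$, $\chi$ and the sets $N_x$ from Lemma~\ref{narrow}. Recursively choose $x_\gamma$, for $\gamma<\lambda$, above the levels of all nodes of $\bigcup_{\beta<\gamma}N_{x_\beta}$. Put $T_\gamma=N_{x_\gamma}$. Let $\prec$ be the restriction of $<_R$ to pairs of nodes lying in different sets $T_\gamma$. It is transitive and increases the index.

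Suppose $s\prec u$ and $t\prec u$. If $s$ and $t$ lie in different sets $T_\gamma$, they are comparable by (S2). If they lie in the same one, then they are on the same level of $S$ by Lemma~\ref{narrow}(c), so $s=t$. For $\beta<\gamma$, the cones $[T_\beta]_R$ and $[T_\gamma]_R$ intersect by Lemma~\ref{narrow}(b). By \eqref{cone}, some node of $T_\beta$ is below some node of $T_\gamma$. The narrow system property now gives a cofinal $R$-branch of $S$.

Next, force over $W_2$ with $\Col(\omega,\aleph_{n+1})$. All ordinals below $\kappa$ become countable, so every limit $\alpha$ with $\mc C_\alpha=\emptyset$ now has cofinality $\omega$. For each such $\alpha$, add to $\mc C_\alpha$ one cofinal subset of order type $\omega$. The result is a $\square^*_\mu$-sequence, so by Jensen's theorem there is a special $\lambda$-Aronszajn tree.

Let $\dot T\in W_2$ name such a tree, with $\alpha$th level a subset of $\{\alpha\}\times\mu$. For each $\alpha<\lambda$, choose names $\dot t_{\alpha,\xi}$, for $\xi<\mu$, forced to enumerate that level. For $p\in\Col(\omega,\aleph_{n+1})$, put $(\alpha,\xi)<_p(\beta,\zeta)$ if and only if $p$ forces that $\xi$ is least with $\dot t_{\alpha,\xi}<_{\dot T}\dot t_{\beta,\zeta}$. As in \cite[\S3]{LH1}, this makes $\lambda\times\mu$ a strong $\lambda$-system in $W_2$ with at most $\aleph_{n+1}$ relations. It has no cofinal branch, since $p$ would force a cofinal $<_p$-branch to generate a cofinal branch of $\dot T$. By the first part of the proof, it has exactly $\aleph_{n+1}$ relations.
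\end{proof}

\end{document}
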